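\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\n}{\bm{n}}
\newcommand{\ul}{\mathrm{uloc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A resolvent approach to the unconstrained Cahn--Hilliard model]{A resolvent approach to the unconstrained Cahn--Hilliard model with variable mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cahn--Hilliard equation, singular potential, mobility, resolvent, Nash inequality, strict separation.}
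\subjclass[2020]{35K35, 35K65, 35B25}

\begin{abstract}
Conti, Galimberti, Gatti, Giorgini and Ricchi recently proved well-posedness, strict separation and regularity for the unconstrained Cahn--Hilliard model with singular potential and non-degenerate mobility, in dimensions two and three. We give a short, self-contained proof of their theorem. The potential is absorbed into a Lipschitz resolvent, so that one Galerkin scheme produces both weak and strong solutions. Uniqueness is obtained in a fixed dual norm, and separation follows from Nash's duality argument, without iteration. The same framework yields their results on the Cahn--Hilliard limit and on degenerate mobility.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded domain. We consider the system
\begin{alignat}{2}
\pt(\vp+\ve\mu)&=\dv(b(\vp)\nabla\mu)\quad&&\text{in }\Omega\times(0,\infty),\label{eq1}\\
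\mu&=-\Delta\vp+\Psi'(\vp)&&\text{in }\Omega\times(0,\infty),\label{eq2}
\end{alignat}
with the conditions
\begin{equation}\label{bc}
\partial_{\n}\vp=b(\vp)\partial_{\n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad \vp(0)=\vp_0 .
\end{equation}
The unknowns are the phase field $\vp$ and the chemical potential $\mu$, while $w=\vp+\ve\mu$ is the concentration. The function $b$ is the mobility, and the model case for $\Psi$ is
\[
\Psi(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\theta_0}{2}s^2 .
\]
For $\ve=0$ this is the Cahn--Hilliard equation. For $\ve>0$ it is the model of Duda, Sarmiento and Fried \cite{DSF}, in which $w$ and $\vp$ need not coincide.

For constant mobility, the problem was analysed by Miranville \cite{Mi} with a polynomial potential, and by Conti, Gatti and Miranville \cite{CGM} with a singular one. Singular potentials with variable mobility were treated by Conti, Galimberti, Gatti, Giorgini and Ricchi \cite{S}. Their main theorem \cite[Theorem 2.1]{S} provides existence, uniqueness, separation from $\pm1$ and strong solutions. Its proof, the only one we know, has three substantial components. Existence rests on a two-level approximation, for whose details the reader is referred to \cite{CGM}. Uniqueness uses a dual norm weighted by $b(\vp)$, and hence the regularity theory and the time differentiation of a solution-dependent inverse operator. Separation comes from a De Giorgi iteration. The purpose of this paper is to prove the same theorem without these three components, and then to shorten the proofs of the other results of \cite{S}.

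\medskip
\textbf{Non-degenerate mobility.} We first solve the stationary relation between $w$ and $\vp$, writing $\vp=Rw$. The system becomes the single second-order equation
\begin{equation}\label{red}
\ve\pt w=\dv\big(b(Rw)\nabla(w-Rw)\big).
\end{equation}
The proof then has three steps.
\begin{itemize}
\item The map $R$ is Lipschitz from $(H^1)'$ to $H^1$. Hence the Galerkin method applies to \eqref{red} as it stands. The bound $|\vp|<1$ and the identification of $\Psi'(\vp)$ are automatic in the limit.
\item One G\aa rding inequality gives both uniqueness, in the ordinary norm of $(H^1)'$, and the estimate for strong solutions.
\item We read \eqref{eq1} as a linear heat equation for $\mu$ with source $-\pt\vp\in L^2(0,\infty;L^6)$. Testing it with a solution of the adjoint equation bounds $\mu$ in $L^\infty$, and separation follows.
\end{itemize}
This proof is contained in Sections \ref{s:set} and \ref{s:wp}. Sections \ref{s:lim} and \ref{s:rate} deal with the limit $\ve\to0$. There, the elementary inequality \eqref{cross} replaces the logarithmic product estimate and the logarithmic Gr\"onwall lemma used in \cite{S}.

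\medskip
\textbf{Degenerate mobility.} In Section \ref{s:deg} we replace $b$ by $b+\lambda$ and leave the potential unchanged. Since $R$ does not depend on the mobility, the chemical potential is identified at once when $\lambda\to0$.

\medskip
Many ingredients are borrowed. The map $R$ is a resolvent in the sense of monotone operator theory \cite{Br}, and Lemma \ref{l:R} is of a well-known type (cf.\ \cite[Appendix A]{CG}). The Lipschitz inequality for $R$ occurs in \cite{S} within the uniqueness proof, and the tests by $w$ and $-\Delta w$ occur there as a priori estimates. The decay estimate for the adjoint equation is Nash's \cite{Na}. Section \ref{s:rate} keeps the outline of \cite{S}, which builds on \cite{BB,CGGG}. The idea of extracting an $H^2$ bound from the degenerate dissipation is also due to \cite{S}. No result of \cite{S} or \cite{CGM} is used in our proofs.

\section{Main results}

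We write $H=L^2(\Omega)$ and $V=H^1(\Omega)$. The remaining notation is explained in Section \ref{s:set}.

\subsection*{Assumptions} The hypotheses are those of \cite{S}.
\begin{itemize}
\item[{[H1]}] $\Omega\subset\mathbb{R}^d$, $d=2,3$, is a bounded domain of class $C^3$.
\item[{[H2]}] $\Psi(s)=F(s)-\frac{\theta_0}2s^2$, where $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''\ge\theta$ with $0<\theta<\theta_0$.
\item[{[H3]}] $0<\ve<\ve_0<1/\theta_0$.
\end{itemize}
The initial data admitted in \cite{S} are the elements of
\[
\K=\big\{\vp\in H^2(\Omega):\ \partial_{\n}\vp=0\text{ on }\partial\Omega,\ |\vp|<1\text{ a.e.},\ F'(\vp)\in H\big\}.
\]
Throughout, $\vp_0\in\K$, $\mu_0=-\Delta\vp_0+\Psi'(\vp_0)$ and $w_0=\vp_0+\ve\mu_0$. We set $E(\vp)=\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\dd x$. The letter $p$ stands for $6$ if $d=3$, and for any exponent in $[2,\infty)$ if $d=2$.

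\subsection*{Non-degenerate mobility} Here we assume
\begin{equation}\label{nd}
b\in C([-1,1]),\qquad 0<b_m\le b\le b_M .
\end{equation}

\begin{definition}
A weak solution of \eqref{eq1}--\eqref{bc} is a pair $(\vp,\mu)$ with $\vp(0)=\vp_0$,
\begin{equation}\label{reg}
\begin{gathered}
\vp\in L^\infty(0,\infty;H^2(\Omega)),\qquad \mu,\ F'(\vp)\in L^\infty(0,\infty;H),\\
\pt\vp\in L^2(0,\infty;V),\qquad \pt\mu\in L^2(0,\infty;V'),
\end{gathered}
\end{equation}
and $\mu\in L^2_\ul([0,\infty);V)$, such that for a.e.\ $t$ we have $\vp(t)\in\K$, equation \eqref{eq2}, and
\begin{equation}\label{weak}
(\pt\vp,v)+\ve\langle\pt\mu,v\rangle+(b(\vp)\nabla\mu,\nabla v)=0\qquad\forall\,v\in V.
\end{equation}
\end{definition}

The main theorem is the following. It contains \cite[Theorem 2.1]{S}, where $b\in C^1([-1,1])$ is assumed in place of Lipschitz continuity.

\begin{theorem}\label{t:main}
Assume \eqref{nd}.
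\begin{itemize}
\item[(A)] \textbf{Existence and uniqueness.} There is a weak solution. Every weak solution satisfies, for all $t\ge0$, $\vp(t)\in\K$ and
\begin{equation}\label{energy}
E(\vp(t))+\frac\ve2\|\mu(t)\|^2+\int_0^t\!\!\int_\Omega b(\vp)|\nabla\mu|^2\dd x\dd s=E(\vp_0)+\frac\ve2\|\mu_0\|^2 .
\end{equation}
If $b$ is Lipschitz, there is only one weak solution.

\item[(B)] \textbf{Boundedness and separation.} For every weak solution there is $C>0$ such that
\begin{equation}\label{Linf}
\|\mu(t)\|_\infty\le C\min\{t,1\}^{-3/4}\qquad\forall\,t>0 .
\end{equation}
For each $\tau>0$ we have $\vp+\ve\mu\in L^\infty(\Omega\times[\tau,\infty))$, and there is $\delta>0$ such that $|\vp|\le1-\delta$ everywhere in $\overline\Omega\times[\tau,\infty)$.

\item[(C)] \textbf{Strong solutions.} If $b$ is Lipschitz and $\mu_0\in V$, then
\begin{gather*}
\vp\in L^\infty(0,\infty;W^{2,p}(\Omega)),\quad \pt\vp\in L^\infty(0,\infty;V),\quad F'(\vp)\in L^\infty(0,\infty;L^p(\Omega)),\\
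\mu\in L^\infty(0,\infty;V)\cap L^2_\ul([0,\infty);H^2(\Omega)),\quad \pt\mu\in L^2_\ul([0,\infty);H).
\end{gather*}
\end{itemize}
\end{theorem}

The next statement is \cite[Theorem 2.3]{S}, without the additional smallness of $\ve$ in part (B).

\begin{theorem}\label{t:lim}
Assume \eqref{nd}, and let $(\vp^\ve,\mu^\ve)$, $\ve\in(0,\ve_0)$, be weak solutions with the same datum $\vp_0$.
\begin{itemize}
\item[(A)] Along a subsequence $\ve\to0$, for all $T>0$ and $\alpha\in(0,2]$,
\begin{gather*}
\vp^\ve\to\vp^*\ \text{ in }C([0,T];H)\cap L^4(0,T;H^{2-\alpha}(\Omega)),\qquad \ve\mu^\ve\to0\ \text{ in }C([0,T];H),\\
b(\vp^\ve)\nabla\mu^\ve\rightharpoonup b(\vp^*)\nabla\mu^*\ \text{ in }L^2(0,T;H^d).
\end{gather*}
The limit is a weak solution of the Cahn--Hilliard equation. Namely, $\vp^*(0)=\vp_0$,
\begin{gather*}
\vp^*\in BC([0,\infty);V)\cap L^4_\ul([0,\infty);H^2(\Omega))\cap L^2_\ul([0,\infty);W^{2,p}(\Omega)),\\
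\pt\vp^*\in L^2(0,\infty;V'),\quad \mu^*\in L^2_\ul([0,\infty);V),\quad F'(\vp^*)\in L^2_\ul([0,\infty);L^p(\Omega)),
\end{gather*}
and for a.e.\ $t$ we have $\vp^*(t)\in\K$, \eqref{eq2}, and $\langle\pt\vp^*,v\rangle+(b(\vp^*)\nabla\mu^*,\nabla v)=0$ for all $v\in V$.

\item[(B)] If $d=2$, $b\in C^1([-1,1])$ and $\mu_0\in V$, then for all $T>0$ and $\ve\in(0,\ve_0)$
\[
\sup_{t\in[0,T]}\|\vp^\ve(t)-\vp^*(t)\|_{V'}^2+\int_0^T\|\vp^\ve-\vp^*\|_V^2\dd t\le C_T\,\ve .
\]
\end{itemize}
\end{theorem}

\subsection*{Degenerate mobility} Now we assume
\begin{equation}\label{dg}
b\in C^1([-1,1]),\qquad b=\theta/F''\ \text{ in }(-1,1),\qquad b(\pm1)=0,
\end{equation}
so that $b\Psi''=\theta-\theta_0b$. The last statement covers \cite[Theorems 2.4 and 2.7]{S}.

\begin{theorem}\label{t:deg}
Assume \eqref{dg}.
\begin{itemize}
\item[(A)] There are $(\vp,\mu)$ satisfying \eqref{eq2} and \eqref{reg}, with $\vp(0)=\vp_0$ and $\vp(t)\in\K$ for all $t\geq0$, and $\J\in L^2(0,\infty;H^d)$, such that for a.e.\ $t$
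\begin{align}
\langle\pt(\vp+\ve\mu),v\rangle&=-(\J,\nabla v),\label{J1}\\
(\J,\bm\xi)&=-(\mu,\dv(b(\vp)\bm\xi)),\label{J2}\\
(\J,\bm\xi)&=(\Delta\vp,\dv(b(\vp)\bm\xi))+((b\Psi'')(\vp)\nabla\vp,\bm\xi),\label{J3}
\end{align}
for all $v\in V$ and all $\bm\xi\in V^d$ with $\bm\xi\cdot\n=0$ on $\partial\Omega$.

\item[(B)] Along a subsequence $\ve\to0$, the solutions constructed in {\rm(A)} satisfy, for all $T>0$ and $\alpha\in(0,2]$,
\begin{gather*}
\vp^\ve\to\vp^*\ \text{ in }C([0,T];H)\cap L^2(0,T;H^{2-\alpha}(\Omega)),\\
\ve\mu^\ve\to0\ \text{ in }L^\infty(0,T;H),\qquad \J^\ve\rightharpoonup\J^*\ \text{ in }L^2(0,\infty;H^d).
\end{gather*}
The limit is a weak solution in the sense of Elliott and Garcke \cite{EG}. Namely, $\vp^*(0)=\vp_0$, $|\vp^*|\le1$,
\[
\vp^*\in L^\infty(0,\infty;V)\cap L^2_\ul([0,\infty);H^2(\Omega)),\quad \partial_{\n}\vp^*=0,\quad \pt\vp^*\in L^2(0,\infty;V'),
\]
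equation \eqref{J1} holds with $\ve=0$, and \eqref{J3}, integrated over $(0,T)$, holds for every bounded $\bm\xi\in L^2(0,T;V^d)$ with $\bm\xi\cdot\n=0$.
\end{itemize}
\end{theorem}

\section{Mathematical setting}\label{s:set}

\subsection{Notation and function spaces}
We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $H$, by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, by $\langle\cdot,\cdot\rangle$ the pairing of $V'$ with $V$, and by $\overline u$ the mean of $u$. A function is in $L^q_\ul([0,\infty);X)$ if its norms in $L^q(t,t+1;X)$ are bounded for $t\ge0$, and $BC$ means bounded and continuous.

Let $A=I-\Delta:V\to V'$ be the Riesz isomorphism, and $D(A)=\{u\in H^2(\Omega):\partial_{\n}u=0\}$. By linear elliptic regularity, $A^{-1}H=D(A)$ and $\|u\|_{W^{2,r}}\le C_r\|Au\|_r$ for $2\le r<\infty$. We let $V_n$ be the span of the first $n$ eigenfunctions of $A$. It contains the constants, and the $H$-orthogonal projection $P_n$ onto $V_n$ is also orthogonal in $V$. Since $d\le3$, we have $V\subset L^6(\Omega)$ and $H^2(\Omega)\Subset W^{1,4}(\Omega)\subset C(\overline\Omega)$.

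\subsection{Analytic tools}
We use the basic variational theory of linear parabolic equations (see \cite[Chapter 3]{LM}). If $\kappa(x,t)$ is measurable and lies between two positive constants, the Neumann problem for $\pt z=\dv(\kappa\nabla z)$ with $z(0)\in H$ has a solution in $L^2(0,T;V)\cap H^1(0,T;V')$. Functions $u,z$ in this space are continuous in $H$, and they obey the usual rules $\ddt(u,z)=\langle\pt u,z\rangle+\langle\pt z,u\rangle$ and $\ddt\|z_-\|^2=-2\langle\pt z,z_-\rangle$, where $z_-=\max\{-z,0\}$.

Since $H\Subset V'$, the Arzel\`a--Ascoli theorem gives the following.

\begin{lemma}\label{l:AA}
Let $\sup_{t\ge0}\|w_n(t)\|\le C$, and let $\pt w_n$ be bounded in $L^2(0,T;V')$ for every $T$. Then a subsequence converges in $C([0,T];V')$, for every $T$, to some $w$ with $\sup_{t\ge0}\|w(t)\|\le C$.
\end{lemma}

\subsection{Elliptic problems}
Put $a=1-\ve\theta_0\ge1-\ve_0\theta_0>0$. Let $\beta_k$ be the truncation of $F'$ at the levels $\pm k$, extended to $\mathbb{R}$ by constants. It is Lipschitz and non-decreasing, with $\beta_k(0)=0$. Its primitive $F_k(s)=\int_0^s\beta_k$ is convex and non-negative. In the next lemma, each $\vp\in\K$ comes with $\mu=-\Delta\vp+\Psi'(\vp)$ and $w=\vp+\ve\mu$.

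\begin{lemma}\label{l:R}
For $\vp,\vp_1,\vp_2\in\K$ and $\Phi=\vp_1-\vp_2$ we have
\begin{gather}
\|F'(\vp)\|_r\le\|\mu+\theta_0\vp\|_r\quad(2\le r\le\infty),\qquad \|\vp\|_{W^{2,r}}\le C_r(1+\|\mu\|_r)\quad(2\le r<\infty),\label{Lr}\\
(\mu_1-\mu_2,\Phi)\ge\|\nabla\Phi\|^2-\theta_0\|\Phi\|^2,\qquad (w_1-w_2,\Phi)\ge\ve\|\nabla\Phi\|^2+a\|\Phi\|^2.\label{mono}
\end{gather}
The map $\vp\mapsto w$ is a bijection of $\K$ onto $H$. Its inverse $R$ satisfies
\begin{equation}\label{Lip}
\|Rw_1-Rw_2\|_V\le C_\ve\|w_1-w_2\|_{V'},\qquad \ve\|\nabla Rw\|^2\le\|w\|_1,\qquad \|Rw\|_{H^2}\le C_\ve(1+\|w\|).
\end{equation}
\end{lemma}

\begin{proof}
Test $-\Delta\vp+F'(\vp)=\mu+\theta_0\vp$ with $|\beta_k(\vp)|^{r-2}\beta_k(\vp)$. The Laplacian contributes a non-negative term, so $\|\beta_k(\vp)\|_r\le\|\mu+\theta_0\vp\|_r$. Letting $k\to\infty$, and then $r\to\infty$, gives the first bound in \eqref{Lr}. The second follows by elliptic regularity.

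The inequalities \eqref{mono} hold because $F'$ is increasing. They imply injectivity and the first bound in \eqref{Lip}. With $\vp_2=0$ they also imply the second one, because $|\vp_1|\le1$. The third is \eqref{Lr} with $r=2$ and $\mu=(w-\vp)/\ve$.

To prove surjectivity, fix $w\in H$ and let $\vp_k$ minimize the convex coercive functional $\int_\Omega\frac\ve2|\nabla u|^2+\frac a2u^2+\ve F_k(u)-wu\dd x$ on $V$. Then $\vp_k\in D(A)$ and
\[
-\ve\Delta\vp_k+a\vp_k+\ve\beta_k(\vp_k)=w .
\]
The three terms on the left have pairwise non-negative scalar products, so each has norm at most $\|w\|$. A subsequence of $\vp_k$ therefore converges weakly in $D(A)$, and uniformly, to some $\vp$. Where $|\vp|\ge1$ we have $|\beta_k(\vp_k)|\to\infty$, so this set is null by Fatou's lemma. Hence $\beta_k(\vp_k)\to F'(\vp)$ a.e., and thus weakly in $H$. It follows that $\vp\in\K$ and $\vp+\ve\mu=w$.
\end{proof}

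The second lemma is a G\aa rding inequality for the operator $L_\vp u=-\dv(b(\vp)\nabla u)$.

\begin{lemma}\label{l:G}
Let $b$ be Lipschitz and satisfy \eqref{nd}, and let $\vp\in\K$ with $\|\vp\|_{H^2}\le K$. There is $C=C(K,b,\Omega)$ such that
\[
\|L_\vp u\|\le C\|Au\|,\qquad (L_\vp u,Au)\ge\frac{b_m}2\|Au\|^2-C\|u\|^2\qquad\forall\,u\in D(A).
\]
\end{lemma}

\begin{proof}
Since $\|\nabla u\|_3^2\le\|\nabla u\|\,\|\nabla u\|_6$ and $\|\nabla u\|^2\le\|u\|\,\|Au\|$, we have
\[
\|L_\vp u-b(\vp)Au\|\le b_M\|u\|+C\|\nabla\vp\|_6\|\nabla u\|_3\le C\|u\|^{1/4}\|Au\|^{3/4}.
\]
Both claims follow, the second by Young's inequality.
\end{proof}

\section{Non-degenerate mobility: well-posedness and separation}\label{s:wp}

We prove Theorem \ref{t:main}. In this section, constants may depend on $\ve$ and on the data, but not on $t$ or $n$.

\subsection*{Existence}
We look for $w_n(t)\in V_n$ such that $w_n(0)=P_nw_0$ and
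\begin{equation}\label{gal}
\ve(\pt w_n,v)+\big(b(\vp_n)\nabla(w_n-\vp_n),\nabla v\big)=0\quad\forall\,v\in V_n,\qquad \vp_n=Rw_n .
\end{equation}
Note that $\vp_n$ is not projected onto $V_n$. By \eqref{Lip}, this is an ordinary differential equation with continuous right-hand side, and Peano's theorem provides a local solution. The choice $v=1$ gives $\overline{w_n}=\overline{w_0}$. The choice $v=w_n$ gives, by \eqref{Lip},
\[
\ve\ddt\|w_n\|^2+b_m\|\nabla w_n\|^2\le b_M\|\nabla\vp_n\|^2\le C\|w_n\| .
\]
By the Poincar\'e and Young inequalities, $\ddt\|w_n\|^2+c\|w_n\|_V^2\le C$ with $c>0$. Thus $w_n$ is global, and
\begin{equation}\label{galb}
\|w_n(t)\|+\|\vp_n(t)\|_{H^2}+\int_t^{t+1}\big(\|w_n\|_V^2+\|\pt w_n\|_{V'}^2\big)\dd s\le C\qquad\forall\,t\ge0.
\end{equation}
Here $\vp_n$ is bounded by \eqref{Lip}, and $\pt w_n$ by testing \eqref{gal} with $P_nv$, $v\in V$.

By Lemma \ref{l:AA}, a subsequence of $w_n$ converges to some $w$ in $C([0,T];V')$ and weakly in $L^2(0,T;V)\cap H^1(0,T;V')$, for all $T$. By \eqref{Lip}, $\vp_n\to\vp:=Rw$ in $C([0,T];V)$. Hence $b(\vp_n)\nabla v\to b(\vp)\nabla v$ in $L^2(0,T;H^d)$ for every $v\in V$. Setting $\mu=(w-\vp)/\ve$ and passing to the limit in \eqref{gal}, we obtain
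\[
\langle\pt w,v\rangle+(b(\vp)\nabla\mu,\nabla v)=0\qquad\forall\,v\in V .
\]
By the definition of $R$, we have $\vp(t)\in\K$, \eqref{eq2} and $\vp(0)=\vp_0$. The $L^\infty$ bounds in \eqref{reg} and $\mu\in L^2_\ul([0,\infty);V)$ follow from \eqref{galb} and \eqref{Lr}. Applying \eqref{Lip} to difference quotients in time, we find that $\vp\in H^1(0,T;V)$ and
\begin{equation}\label{dt}
\|\pt\vp\|_V+\|\pt\mu\|_{V'}\le C\|\pt w\|_{V'}\le C\|\nabla\mu\| .
\end{equation}
In particular \eqref{weak} holds. To complete \eqref{reg} we need $\nabla\mu\in L^2(0,\infty;H^d)$, which comes from the next step.

\subsection*{Energy equality}
Let $(\vp,\mu)$ be the pair just constructed, or any weak solution. Then $\vp$ and $w=\vp+\ve\mu$ are continuous in $V$ and $H$, respectively. The identity $\vp(t)=Rw(t)$ therefore holds for every $t\ge0$. In particular, $\vp(t)\in\K$ and $\mu(0)=\mu_0$. Next, let $k\to\infty$ in
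\[
\int_\Omega F_k(\vp(t))\dd x-\int_\Omega F_k(\vp_0)\dd x=\int_0^t(\beta_k(\vp),\pt\vp)\dd s .
\]
Since $0\le F_k\le F$ and $|\beta_k|\le|F'|$ on $(-1,1)$, dominated convergence gives the same identity for $F$ and $F'$. Thus $E(\vp(t))-E(\vp_0)=\int_0^t(\mu,\pt\vp)\dd s$. Taking $v=\mu$ in \eqref{weak} now yields \eqref{energy}.

\subsection*{Uniqueness}
Let $b$ be Lipschitz. Given two weak solutions, put $W=w_1-w_2$, $\Phi=\vp_1-\vp_2$, $b_i=b(\vp_i)$ and $u=A^{-1}W$. Then
\[
\|u\|_V=\|W\|_{V'},\qquad \|\nabla u\|_3\le C\|W\|,\qquad \|\Phi\|_V\le C\|W\|_{V'} .
\]
Test the difference of the equations \eqref{weak} with $\ve u$. Since $(b_1\nabla W,\nabla u)=(L_{\vp_1}u,Au)$, we get
\begin{align*}
\frac\ve2\ddt\|W\|_{V'}^2+(L_{\vp_1}u,Au)&=(b_1\nabla\Phi,\nabla u)-\ve\big((b_1-b_2)\nabla\mu_2,\nabla u\big)\\
&\le C\|W\|_{V'}^2+C\|\Phi\|_6\|\nabla\mu_2\|\,\|\nabla u\|_3\\
&\le\frac{b_m}2\|W\|^2+C\big(1+\|\nabla\mu_2\|^2\big)\|W\|_{V'}^2 .
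\end{align*}
Lemma \ref{l:G} absorbs the term $\frac{b_m}2\|W\|^2$. By Gr\"onwall's lemma and \eqref{energy},
\[
\|W(t)\|_{V'}+\|\Phi(t)\|_V\le Ce^{Ct}\|W(0)\|_{V'} .
\]
This completes the proof of (A).

\subsection*{Boundedness and separation}
Here only \eqref{nd} is assumed. Fix $t>0$ and put $\sigma=\min\{t,1\}$. Given $\zeta\in H$ with $\zeta\ge0$ and $\int_\Omega\zeta\dd x=1$, let $z$ solve on $(0,\sigma)$ the linear problem
\begin{equation}\label{adj}
\ve\langle\partial_sz,v\rangle+\big(b(\vp(t-s))\nabla z,\nabla v\big)=0\quad\forall\,v\in V,\qquad z(0)=\zeta .
\end{equation}
The choices $v=z_-$ and $v=1$ show that $z\ge0$ and $\|z(s)\|_1=1$. Let $y=\|z-\overline z\|^2$. The H\"older and Sobolev--Poincar\'e inequalities give Nash's inequality
\[
y^{1/2}\le\|z-\overline z\|_1^{2/5}\|z-\overline z\|_6^{3/5}\le C\|\nabla z\|^{3/5}.
\]
Hence $v=z-\overline z$ in \eqref{adj} yields $y'\le-cy^{5/3}$, and so $y(s)\le Cs^{-3/2}$. Consequently, for $0<s\le\sigma$,
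\begin{equation}\label{nash}
\|z(s)\|\le Cs^{-3/4},\qquad \|z(s)\|_{6/5}\le\|z(s)\|_1^{2/3}\|z(s)\|^{1/3}\le Cs^{-1/4},
\end{equation}
with $C$ independent of $\zeta$ and $t$. When we combine \eqref{weak} and \eqref{adj}, the diffusion terms cancel:
\[
\ve\frac{\mathrm d}{\mathrm ds}\big(\mu(t-s),z(s)\big)=\big((\pt\vp)(t-s),z(s)\big).
\]
Integrating over $(0,\sigma)$ and using \eqref{nash} and \eqref{reg}, we find
\[
|(\mu(t),\zeta)|\le C\sigma^{-3/4}\|\mu(t-\sigma)\|+C\|\pt\vp\|_{L^2(0,\infty;L^6(\Omega))}\Big(\int_0^1s^{-1/2}\dd s\Big)^{1/2}\le C\sigma^{-3/4}.
\]
Since $\zeta$ is arbitrary, \eqref{Linf} follows, and with it the bound on $\vp+\ve\mu$. By \eqref{Lr}, $\|F'(\vp(t))\|_\infty\le\|\mu(t)\|_\infty+\theta_0$ is bounded for $t\ge\tau$. As $F'$ diverges at $\pm1$ and $\vp(t)\in C(\overline\Omega)$, this proves (B).

\subsection*{Strong solutions}
Let $b$ be Lipschitz and $\mu_0\in V$, so that $\|w_n(0)\|_V\le\|w_0\|_V<\infty$. Take $v=Aw_n$ in \eqref{gal}. By Lemma \ref{l:G} and \eqref{galb},
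\[
\frac\ve2\ddt\|w_n\|_V^2+\frac{b_m}2\|Aw_n\|^2\le C\|w_n\|^2+\|L_{\vp_n}\vp_n\|\,\|Aw_n\|\le C+\frac{b_m}4\|Aw_n\|^2 .
\]
Since $\|w_n\|_V\le\|Aw_n\|$, the sequence $w_n$ is bounded in $L^\infty(0,\infty;V)\cap L^2_\ul([0,\infty);D(A))$. Therefore $w$ and $\mu=(w-\vp)/\ve$ belong to this space. The bounds on $\vp$ and $F'(\vp)$ follow from \eqref{Lr} and $V\subset L^p(\Omega)$, and the bound on $\pt\vp$ from \eqref{dt}. Finally, $\ve\pt\mu=-L_\vp\mu-\pt\vp\in L^2_\ul([0,\infty);H)$. Theorem \ref{t:main} is proved.\qed

\section{Convergence to the Cahn--Hilliard equation}\label{s:lim}

From now on, constants do not depend on $\ve$ unless indicated. The following lemma serves for both kinds of mobility.

\begin{lemma}\label{l:lim}
Let $(\vp^\ve,\mu^\ve,\J^\ve)$ satisfy \eqref{J1}, with initial values $(\vp_0,\mu_0)$. Suppose that, for some $q\in[2,\infty)$,
\begin{equation}\label{unif}
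\sup_{t\ge0}\big(\|\vp^\ve(t)\|_V+\sqrt\ve\,\|\mu^\ve(t)\|\big)+\|\J^\ve\|_{L^2(0,\infty;H^d)}+\|\vp^\ve\|_{L^q_\ul([0,\infty);D(A))}\le C .
\end{equation}
Then $\ve\mu^\ve\to0$ in $H$, uniformly in time. Along a subsequence, $\J^\ve\rightharpoonup\J^*$ in $L^2(0,\infty;H^d)$ and
\[
\vp^\ve\to\vp^*\ \text{ in }C([0,T];H)\cap L^q(0,T;H^{2-\alpha}(\Omega))\text{ and weakly in }L^q(0,T;D(A)),
\]
for all $T>0$ and $\alpha\in(0,2]$. The pair $(\vp^*,\J^*)$ inherits the bounds \eqref{unif} and satisfies \eqref{J1} with $\ve=0$, and $\vp^*(0)=\vp_0$.
\end{lemma}

\begin{proof}
Lemma \ref{l:AA} applies to $w^\ve=\vp^\ve+\ve\mu^\ve$. Since $\|\ve\mu^\ve\|\le C\sqrt\ve$, a subsequence of $\vp^\ve$ converges in $C([0,T];V')$. The strong convergences follow from $\|v\|^2\le\|v\|_{V'}\|v\|_V$ and $\|v\|_{H^{2-\alpha}}\le C\|v\|^{\alpha/2}\|v\|_{H^2}^{1-\alpha/2}$. The rest follows from weak compactness and the linearity of \eqref{J1}.
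\end{proof}

\subsection*{Proof of Theorem \ref{t:lim}, part (A)}
We drop the superscript $\ve$ in the estimates and take $\J=b(\vp)\nabla\mu$. The energy equality bounds every term of \eqref{unif} except the last. By separation, $F'(\vp(t))\in V$ for $t>0$. Testing \eqref{eq2} with $-\Delta\vp$ gives
\begin{equation}\label{H2id}
\|\Delta\vp\|^2+\int_\Omega F''(\vp)|\nabla\vp|^2\dd x=(\nabla\mu,\nabla\vp)+\theta_0\|\nabla\vp\|^2 .
\end{equation}
As in \cite{GGW}, it follows that
\begin{equation}\label{H2}
\|\Delta\vp\|^2\le C(1+\|\nabla\mu\|),
\end{equation}
so \eqref{unif} holds with $q=4$.

To bound $\overline\mu$, let $m=\overline{\vp_0}\in(-1,1)$. Since $F'(s)$ and $s-m$ have the same sign near $\pm1$, we have $c|F'(s)|\le F'(s)(s-m)+C$ for some $c>0$ (cf.\ \cite{MZ}). Conservation of $\overline w$ gives $\overline\vp-m=\ve(\overline{\mu_0}-\overline\mu)$. Testing \eqref{eq2} with $\vp-m$, we obtain
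\[
c\|F'(\vp)\|_1\le C+(\mu-\overline\mu,\vp-m)+\ve|\Omega|\,\overline\mu\,(\overline{\mu_0}-\overline\mu)\le C(1+\|\nabla\mu\|),
\]
because $\overline\mu\,(\overline{\mu_0}-\overline\mu)\le\overline{\mu_0}^{\,2}/4$. Since $\overline\mu=\overline{\Psi'(\vp)}$, this gives
\begin{equation}\label{mean}
\|\mu\|_V\le C(1+\|\nabla\mu\|).
\end{equation}

Apply Lemma \ref{l:lim}. We may also assume that $\vp^\ve\to\vp^*$ a.e.\ and $\mu^\ve\rightharpoonup\mu^*$ in $L^2(0,T;V)$, with $\mu^*\in L^2_\ul([0,\infty);V)$. Hence $\J^*=b(\vp^*)\nabla\mu^*$. By \eqref{Lr}, $F'(\vp^\ve)$ is bounded in $L^2(0,T;H)$. Fatou's lemma gives $|\vp^*|<1$ a.e., and then $F'(\vp^\ve)\rightharpoonup F'(\vp^*)$. So \eqref{eq2} passes to the limit, and \eqref{Lr} gives the $W^{2,p}$ and $L^p$ bounds.

For the continuity in $V$ we argue as in \cite{CGGG}, using the following case of the chain rule \cite[Lemma 4.1]{RS}. Let $G:H\to[0,\infty]$ be proper, convex and lower semicontinuous, with bounded domain. If $u\in L^2(0,T;V)\cap H^1(0,T;V')$ and $\partial G(u)$ has a selection in $L^2(0,T;V)$, then $G(u)$ is absolutely continuous. We take $G(u)=\frac12\|\nabla u\|^2+\int_\Omega F(u)\dd x$, $u=\vp^*$, and the selection $\mu^*+\theta_0\vp^*$. Since $\vp^*\in C([0,T];H)$, the function $\int_\Omega F(\vp^*)\dd x$ is continuous, and hence so is $\|\vp^*\|_V$. Being weakly continuous in $V$, $\vp^*$ is strongly continuous.\qed

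\section{Error estimate in two dimensions}\label{s:rate}

We now work under the hypotheses of Theorem \ref{t:lim}(B). We use Ladyzhenskaya's inequality in the form
\begin{equation}\label{lady}
\|\nabla u\|_4^2\le C\|\nabla u\|\,\|\Delta u\|\qquad\forall\,u\in D(A).
\end{equation}

\begin{lemma}\label{l:2d}
We have $\sup_{t\ge0}\big(\|\mu^\ve(t)\|_V+\|\vp^\ve(t)\|_{H^2}\big)+\|\pt\vp^\ve\|_{L^2(0,\infty;V)}\le C$.
\end{lemma}

\begin{proof}
The solution is strong by Theorem \ref{t:main}(C). Drop the superscript and set
\[
B=\int_\Omega b(\vp)|\nabla\mu|^2\dd x,\qquad N=\big(\|\nabla\pt\vp\|^2+\ve\|\pt\mu\|^2\big)^{1/2}.
\]
Applied to difference quotients, \eqref{mono} gives $(\pt w,\pt\mu)\ge N^2-\theta_0\|\pt\vp\|^2$. Together with \eqref{weak}, it also gives
\[
\ve\|\nabla\pt\vp\|^2+a\|\pt\vp\|^2\le(\pt w,\pt\vp)\le CB^{1/2}\|\nabla\pt\vp\| .
\]
Hence $\|\pt\vp\|^2\le CB^{1/2}N$ and, by Young's inequality, $\ve\|\pt\vp\|^2\le CB$. These two bounds yield
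\begin{equation}\label{cross}
\|\pt\vp\|\,\|\pt w\|\le\|\pt\vp\|^2+\big(\sqrt\ve\,\|\pt\vp\|\big)\big(\sqrt\ve\,\|\pt\mu\|\big)\le CB^{1/2}N .
\end{equation}
Since $b(\vp)\Delta\mu=\pt w-b'(\vp)\nabla\vp\cdot\nabla\mu$, inequality \eqref{lady} gives $\|\nabla\mu\|_4^2\le CB^{1/2}(\|\pt w\|+\|\nabla\vp\|_4\|\nabla\mu\|_4)$. Also $\|\nabla\vp\|_4^2\le C(1+B^{1/4})$, by \eqref{lady} and \eqref{H2}. Therefore
\begin{equation}\label{L4}
\|\nabla\mu\|_4^2\le CB^{1/2}\|\pt w\|+CB(1+B^{1/4}).
\end{equation}

The formula
\[
\ddt\int_\Omega b(\vp)|\nabla u|^2\dd x=2(L_\vp u,\pt u)+\int_\Omega b'(\vp)\pt\vp\,|\nabla u|^2\dd x
\]
holds for $u\in C^1([0,T];D(A))$. Since $\pt\vp\in L^\infty(0,T;V)$, it extends by density to $L^2(0,T;D(A))\cap H^1(0,T;H)\subset C([0,T];V)$. Take $u=\mu$, for which $L_\vp\mu=-\pt w$. By \eqref{cross} and \eqref{L4},
\[
\tfrac12B'+N^2\le\theta_0\|\pt\vp\|^2+C\|\pt\vp\|\,\|\nabla\mu\|_4^2\le C(B^{1/2}+B)N+C(B^{5/4}+B^{3/2})N^{1/2}.
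\]
Young's inequality gives
\[
B'+N^2\le CB(1+B).
\]
Now $B(0)\le b_M\|\nabla\mu_0\|^2$, and $\int_0^\infty B\dd t\le C$ by \eqref{energy}. Gr\"onwall's lemma bounds $1+B$, and then $\int_0^\infty N^2\dd t\le C$. We conclude by \eqref{H2}, \eqref{mean} and $\|\pt\vp\|^2\le C(B+N^2)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:lim}, part (B)}
By Lemma \ref{l:2d}, $\mu^*\in L^\infty(0,\infty;V)$. Set $\Phi=\vp^\ve-\vp^*$ and $W=\Phi+\ve(\mu^\ve-\mu_0)$. Then
\[
W(0)=0,\qquad\overline W=0,\qquad\|W-\Phi\|_V\le C\ve .
\]
As in \cite{BB}, let $u(t)\in V$ be the solution with zero mean of $(b(\vp^\ve)\nabla u,\nabla v)=(W,v)$, $v\in V$. The quantity $Y=(W,u)$ is comparable to $\|u\|_V^2$ and to $\|W\|_{V'}^2$. Testing the Galerkin approximations $u_n\in V_n$ of this problem with $Au_n$, we get $\|Au\|\le C\|W\|$ from Lemmas \ref{l:G} and \ref{l:2d}. Hence, by \eqref{lady},
\begin{equation}\label{u4}
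\|\nabla u\|_4^2\le CY^{1/2}\|W\|\le C\|W\|^2 .
\end{equation}
The definition of $u$ gives
\[
Y(t)-Y(s)=\big(W(t)-W(s),u(t)+u(s)\big)-\int_\Omega\big[b(\vp^\ve(t))-b(\vp^\ve(s))\big]\nabla u(t)\cdot\nabla u(s)\dd x .
\]
The function $u$ is continuous in $V$ and bounded in $H^2(\Omega)$, so it is continuous in $W^{1,4}(\Omega)$. Thus $Y$ is absolutely continuous, and the equations for $\vp^\ve$ and $\vp^*$ yield
\[
\tfrac12Y'+(\mu^\ve-\mu^*,W)=-\big((b(\vp^\ve)-b(\vp^*))\nabla\mu^*,\nabla u\big)-\tfrac12\int_\Omega b'(\vp^\ve)\pt\vp^\ve|\nabla u|^2\dd x .
\]
The right-hand side is at most $C\|\Phi\|_4\|\nabla u\|_4+C\|\pt\vp^\ve\|\,\|\nabla u\|_4^2$. Since $\mu^\ve$, $\mu^*$ and $W$ are bounded in $V$, exchanging $\Phi$ and $W$ costs at most $C\ve$. By \eqref{mono} and \eqref{u4},
\[
\tfrac12Y'+\|W\|_V^2\le C\ve+C\|W\|_V\|W\|+C\|\pt\vp^\ve\|\,Y^{1/2}\|W\| .
\]
Using $\|W\|^2\le CY^{1/2}\|W\|_V$ and Young's inequality, we arrive at
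\[
Y'+\|W\|_V^2\le C\ve+C\big(1+\|\pt\vp^\ve\|^2\big)Y,\qquad Y(0)=0 .
\]
Gr\"onwall's lemma and Lemma \ref{l:2d} give the desired estimate for $W$, and hence for $\Phi$.\qed

\section{Degenerate mobility}\label{s:deg}

\subsection*{Proof of Theorem \ref{t:deg}, part (A)}
For $\lambda\in(0,1)$, let $(\vp_\lambda,\mu_\lambda)$ be the solution given by Theorem \ref{t:main} for the mobility $b_\lambda=b+\lambda\le2$, and let $\J_\lambda=b_\lambda(\vp_\lambda)\nabla\mu_\lambda$. Since $b_\lambda F''\ge\theta$, we have
\[
\nabla\mu_\lambda\cdot\nabla\vp_\lambda\le\frac{b_\lambda(\vp_\lambda)}{4\theta}|\nabla\mu_\lambda|^2+F''(\vp_\lambda)|\nabla\vp_\lambda|^2 .
\]
Inserting this into \eqref{H2id} gives
\[
\|\Delta\vp_\lambda\|^2\le\frac1{4\theta}\int_\Omega b_\lambda(\vp_\lambda)|\nabla\mu_\lambda|^2\dd x+\theta_0\|\nabla\vp_\lambda\|^2 .
\]
By \eqref{energy}, the bound \eqref{unif} therefore holds with $q=2$, uniformly in $\lambda$ and $\ve$.

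Fix $\ve$ and let $\lambda\to0$. Along a subsequence, $\J_\lambda\rightharpoonup\J$ in $L^2(0,\infty;H^d)$ and, by Lemma \ref{l:AA}, $w_\lambda\to w$ in $C([0,T];V')$. Put $\vp=Rw$ and $\mu=(w-\vp)/\ve$. Then $\vp(0)=\vp_0$, $\vp(t)\in\K$ for all $t$, and \eqref{eq2} and \eqref{J1} hold. The regularity \eqref{reg} follows from \eqref{Lr} and \eqref{Lip}, applied to difference quotients as in \eqref{dt}.

By \eqref{Lip}, $\vp_\lambda$ is bounded in $H^2(\Omega)$ and converges to $\vp$ in $C([0,T];V)$, hence in $C([0,T];W^{1,4}(\Omega))$. Also $\mu_\lambda(t)\rightharpoonup\mu(t)$ in $H$ for every $t$, and \eqref{unif} is preserved in the limit. For $\bm\xi\in V^d$ with $\bm\xi\cdot\n=0$ we have $\dv(b_\lambda(\vp_\lambda)\bm\xi)\to\dv(b(\vp)\bm\xi)$ in $C([0,T];H)$. So the identity $(\J_\lambda,\bm\xi)=-(\mu_\lambda,\dv(b_\lambda(\vp_\lambda)\bm\xi))$ passes to the limit and gives \eqref{J2}. Finally, since $bF''=\theta$,
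\[
-\big(\beta_k(\vp),\dv(b(\vp)\bm\xi)\big)=\theta\int_{\{|F'(\vp)|<k\}}\nabla\vp\cdot\bm\xi\dd x .
\]
Letting $k\to\infty$ gives $-(F'(\vp),\dv(b(\vp)\bm\xi))=\theta(\nabla\vp,\bm\xi)$. With \eqref{eq2} and \eqref{J2}, this is \eqref{J3}.\qed

\subsection*{Proof of Theorem \ref{t:deg}, part (B)}
The argument applies to any family that satisfies (A) and \eqref{unif} with $q=2$, however it was constructed. Lemma \ref{l:lim} gives all the assertions except \eqref{J3}. We may assume that $\vp^\ve\to\vp^*$ a.e., as well as in $L^2(0,T;V)$. For bounded $\bm\xi\in L^2(0,T;V^d)$, dominated convergence gives
\[
\dv(b(\vp^\ve)\bm\xi)\to\dv(b(\vp^*)\bm\xi),\qquad (b\Psi'')(\vp^\ve)\nabla\vp^\ve\to(b\Psi'')(\vp^*)\nabla\vp^*
\]
strongly in $L^2(\Omega\times(0,T))$. Since $\Delta\vp^\ve$ and $\J^\ve$ converge weakly in that space, the integrated form of \eqref{J3} passes to the limit.\qed

\end{document}
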